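\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage[colorlinks,citecolor=cyan]{hyperref}

\def\R{\mathbb{R}}
\def\cB{\mathscr{B}}
\def\cD{\mathscr{D}}
\def\cH{\mathscr{H}}
\def\cT{\mathscr{T}}
\def\ve{\varepsilon}
\def\lec{\lesssim}
\def\gec{\gtrsim}
\def\grad{\nabla}
\def\Top{{\rm Top}}
\def\Tree{{\rm Tree}}
\def\Stop{{\rm Stop}}
\def\Next{{\rm Next}}
\def\Bad{{\rm Bad}}
\def\HD{{\rm HD}}
\def\LD{{\rm LD}}
\def\CDHM{{\rm CDHM}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic Measure and $\beta$-Numbers]{Harmonic Measure and $\beta$-Numbers by Integration by Parts}
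\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a corkscrew domain in $\R^{d+1}$ with lower $d$-content regular boundary, Azzam proved that the square sum of the $\beta$-numbers of the boundary is comparable to the least cost of a corona decomposition for harmonic measure. We give a short proof that needs only classical potential theory. One inequality comes from a vector field whose divergence is quadratic in the $\beta$-numbers. For the other, we estimate the $\beta$-numbers directly by the Hessian of Green's function, and we control the scales at which the boundary has two sheets by the fact that the heat flow decreases $L^{1}$ norms. No parametrization, $A_{\infty}$ theorem, singular integral or criterion for uniform rectifiability is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\Omega\subseteq\R^{d+1}$, $d\geq 1$, be a domain with boundary $E$, and write $\omega^{x}$ for its harmonic measure with pole at $x$. If $E$ is a plane, then the $d$-dimensional density of $\omega^{x}$ is roughly the same on all small boundary balls near $x$. This note concerns a quantitative form of that observation and of its converse: the density changes about as often as $E$ fails to be flat.

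We make two assumptions. First, $E$ is {\it lower $d$-content regular}: for some $c_{1}>0$,
\begin{equation}\label{e:lcr}
\cH^{d}_{\infty}(E\cap B(\xi,r))\geq c_{1}r^{d}\qquad\mbox{for }\xi\in E,\ 0<r<\diam E .
\end{equation}
Second, $\Omega$ is an {\it interior $c$-corkscrew domain}: for $\xi\in E$ and $r\lec\diam E$, the set $\Omega\cap B(\xi,r)$ contains a ball of radius $2cr$. There is no upper bound on the measure of $E$ and no quantitative connectivity.

Let $\cD$ be the Christ-David cubes of $E$. A cube $Q$ has a size $\ell(Q)$ and lies in a ball $B_{Q}$ of radius $\ell(Q)$; see Section \ref{s:cubes}. Flatness in a ball $B$ of radius $r$ is measured by the coefficient of Azzam and Schul \cite{AS18}, $\beta(B)=\inf_{\Pi}\beta(B,\Pi)$, where $\Pi$ runs over $d$-planes and
\[
\beta(B,\Pi)^{2}=\frac{1}{r^{d}}\int_{0}^{1}\cH^{d}_{\infty}\big(\{x\in E\cap B:\dist(x,\Pi)>tr\}\big)\,t\,dt .
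\]
The {\it linear deviation} of $E$ in a cube $Q_{0}$ is
\[
\beta_{E}(Q_{0})=\ell(Q_{0})^{d}+\sum_{Q\subseteq Q_{0}}\beta(3B_{Q})^{2}\ell(Q)^{d}.
\]
Changes in the density $\Theta_{\mu}(B)=\mu(B)/(\diam B)^{d}$ are counted as in \cite{GMT18,Azz19}.

\begin{definition}\label{d:CDHM}
Let $\lambda\geq1$ and $A>1>\tau>0$. A {\it corona decomposition for harmonic measure} in $Q_{0}$ consists of a partition of the subcubes of $Q_{0}$ into trees $\Tree(R)$, indexed by their top cubes $R\in\Top$, and of points $x_{R}$ with $B(x_{R},c\ell(R))\subseteq\Omega\cap B_{R}$, such that
\begin{equation}\label{e:corona}
\tau\leq\frac{\Theta_{\omega^{x_{R}}}(\lambda B_{Q})}{\Theta_{\omega^{x_{R}}}(\lambda B_{R})}\leq A\qquad\mbox{for }Q\in\Tree(R).
\end{equation}
Its {\it cost} is $\sum_{R\in\Top}\ell(R)^{d}$, and $\CDHM(Q_{0},\lambda,A,\tau)$ is the infimum of the costs.
\end{definition}

For Ahlfors regular $E$, Garnett, Mourgoglou and Tolsa \cite{GMT18} characterized uniform rectifiability by such decompositions. They relied on the estimates of Hofmann, Martell and Mayboroda \cite{HMM16} and on the Riesz transform theorem of Nazarov, Tolsa and Volberg \cite{NTV14}. Azzam \cite{Azz19} then removed the assumption of Ahlfors regularity. A related decomposition for domains with the capacity density condition was studied by Garnett \cite{Gar20}, by reduction to \cite{GMT18}.

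\subsection{Main Result}

We give a new proof of the first main theorem of \cite{Azz19}.

\begin{main}[Azzam]\label{t:main}
Suppose $\Omega\subseteq\R^{d+1}$ is an interior $c$-corkscrew domain whose boundary $E$ satisfies \eqref{e:lcr}, and let $\lambda\geq1$. If $A$ and $\tau^{-1}$ are large enough, then
\[
\beta_{E}(Q_{0})\sim\CDHM(Q_{0},\lambda,A,\tau)\qquad\mbox{for every }Q_{0}\in\cD .
\]
The thresholds for $A$ and $\tau$ depend only on $\lambda,d,c,c_{1}$. The implied constants depend only on these and on $A,\tau$.
\end{main}

The proof gives $\gec$ with any prescribed choice of the points $x_{R}$, and $\lec$ for all $A>1>\tau>0$. We do not revisit the further results of \cite{Azz19} on semi-uniform and uniform domains.

The original proof of $\gec$ obtains bilateral flatness from the traveling salesman theorem of \cite{AS18}, builds chord-arc subdomains with the David-Toro parametrization \cite{DT12}, and applies the $A_{\infty}$ theorem of \cite{DJ90,Sem90} in them. The original proof of $\lec$ approximates $E$ by Ahlfors regular sets \cite{AV19}, establishes the weak half-space approximation of \cite{HM15}, converts it into approximation by unions of planes, and ends with the extension in \cite{AV19} of a rectifiability criterion of David and Semmes \cite{DS93}. None of these results is used below. Apart from the cubes, we need only Frostman's lemma and textbook facts about harmonic functions.

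\subsection{Outline}

Section \ref{s:prelim} contains two standard lemmas, with proofs.

In Section \ref{s:I} we prove $\gec$. As in \cite{GMT18,Azz19} we stop at cubes of high density, low density or large $\beta$, and the difficulty is to count the cubes of low density. We glue the signed distances to the approximating planes into a function $D$, and integrate by parts with $\log(D/u)$, where $u$ is Green's function. The use of this logarithm comes from David, Feneuil, Li and Mayboroda \cite{DFM21,FLM22}. In codimension one, \cite{FLM22} first flattens the boundary by a bi-Lipschitz map and also uses the $A_{\infty}$ property. Here we instead correct $\grad D$ to an explicit field $V$ whose divergence is of order $\beta^{2}$, see \eqref{e:divV}, and choose a cutoff for which the main boundary term has a sign.

In Section \ref{s:II} we prove $\lec$. We start from the bound on $\int u|\grad^{2}u|^{2}$, following the line of Lewis and Vogel \cite{LV07} and of \cite{HM15,HLMN17,Azz19}. A compactness argument, similar to those in \cite{Azz19,DM20}, shows that $E$ is usually close to one plane or to two parallel planes. Two further steps replace the rectifiability criteria. First, the divergence of the Rellich tensor of $u$ points in opposite directions on two parallel sheets. Thus each scale with two sheets causes a definite loss of $L^{1}$ norm under the heat flow, and these losses telescope. This plays the role that the Riesz transform has in \cite{NTV14}, and the monotonicity is the one behind De Giorgi's definition of perimeter \cite{DG54}. Second, where there is only one sheet, Taylor's formula bounds the distance from $E$ to a plane by $\grad^{2}u$. The errors are summed in the manner of Dorronsoro \cite{Dor85}.

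\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

The relation $a\lec b$ means $a\leq Cb$, and $a\sim b$ means $a\lec b\lec a$. Constants may always depend on $d,c,c_{1},\lambda$ and on the fixed number $\rho$ below. Balls are open unless stated otherwise, and $sB$ is the concentric dilate of $B$. We put
\[
\delta(x)=\dist(x,E),\qquad\chi(t)=\min\{1,(t-1)_{+}\}.
\]

\subsection{Christ-David Cubes}\label{s:cubes}

Fix $\rho<1/1000$ and $c_{0}=1/500$. The cubes \cite{Dav88,Chr90,HM12}, normalized as in \cite{Azz19}, form Borel partitions $\cD_{k}$ of $E$, $k\in\mathbb{Z}$, with $\cD_{k+1}$ refining $\cD_{k}$. A cube $Q\in\cD_{k}$ has size $\ell(Q)=5\rho^{k}$ and a center $\zeta_{Q}\in Q$, and
\begin{equation}\label{e:cubes}
E\cap c_{0}B_{Q}\subseteq Q\subseteq B_{Q}:=B(\zeta_{Q},\ell(Q)).
\end{equation}
A cube is labelled by its generation $k$. We write $Q\subseteq R$ if $Q$ is $R$ or a descendant of $R$, and $\hat Q$ for the parent of $Q$. If $E$ is bounded, then all large cubes are copies of $E$, and as usual only the smallest copy is allowed as $Q_{0}$. Thus $\ell(Q_{0})\lec\diam E$, and both hypotheses on $\Omega$ are available for radii up to $\ell(Q_{0})$. We fix $Q_{0}$ from now on.

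By \eqref{e:cubes}, disjoint cubes $Q$ have disjoint balls $\frac{c_{0}}{2}B_{Q}$. In particular, for fixed $s$ the balls $sB_{Q}$ of one generation have bounded overlap.

A {\it tree} with top $R$ is a family of subcubes of $R$ that contains $R$, and that contains the parent and all siblings of each of its other members.

\subsection{Approximating Planes}

Let $M=\max\{\lambda,3/\rho\}$, and note that $MB_{Q}\subseteq MB_{\hat Q}$. Call $Q$ and $Q'$ {\it adjacent} if their generations differ by at most one and $MB_{Q}\cap MB_{Q'}\neq\emptyset$. In that case $B_{Q}\subseteq M^{2}B_{Q'}$.

\begin{lemma}\label{l:planes}
For $Q\subseteq Q_{0}$ there are numbers $b(Q)>0$ and affine functions $L_{Q}$ with unit gradient $\nu_{Q}$ such that
\begin{equation}\label{e:bsum}
\sum_{Q\subseteq Q_{0}}b(Q)^{2}\ell(Q)^{d}\lec\beta_{E}(Q_{0}),
\end{equation}
and the following hold whenever $b(Q)$ and $b(Q')$ are small enough.
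\begin{enumerate}
\item $|L_{Q}|\lec b(Q)^{2/(d+2)}\ell(Q)$ on $E\cap2MB_{Q}$.
\item If $Q,Q'$ are adjacent and $\nu_{Q}\cdot\nu_{Q'}\geq0$, then
\begin{equation}\label{e:tilt}
|\nu_{Q}-\nu_{Q'}|+\ell(Q)^{-1}\sup_{MB_{Q}}|L_{Q}-L_{Q'}|\lec b(Q)+b(Q').
\end{equation}
\end{enumerate}
This remains true if some of the $L_{Q}$ are replaced by $-L_{Q}$.
\end{lemma}

\begin{proof}
The ball $M^{2}B_{Q}$ lies in $3B_{P}$ for an ancestor $P$ a fixed number of generations above $Q$, and then $\beta(M^{2}B_{Q})\lec\beta(3B_{P})$. For the boundedly many $Q$ with $P\not\subseteq Q_{0}$ we use $\beta\lec1$. So we may choose $L_{Q}$ and $b(Q)>\beta(M^{2}B_{Q},\{L_{Q}=0\})$ satisfying \eqref{e:bsum}. By Chebyshev's inequality, for $0<t\leq1$,
\begin{equation}\label{e:cheb}
\cH^{d}_{\infty}\big(E\cap M^{2}B_{Q}\cap\{|L_{Q}|>t\ell(Q)\}\big)\lec t^{-2}b(Q)^{2}\ell(Q)^{d}.
\end{equation}
If $x\in E\cap2MB_{Q}$ and $|L_{Q}(x)|\geq2t\ell(Q)$, then this set contains $E\cap B(x,t\ell(Q))$. So $t^{d+2}\lec b(Q)^{2}$ by \eqref{e:lcr}, which proves (1).

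For (2), let $r=\ell(Q)$, $\theta=|\nu_{Q}-\nu_{Q'}|$ and $t=C(b(Q)+b(Q'))$. For large $C$, \eqref{e:lcr} and \eqref{e:cheb} show that
\[
Z=B_{Q}\cap\{|L_{Q}|\leq tr\}\cap\{|L_{Q'}|\leq tr\}
\]
has $\cH^{d}_{\infty}(Z)\gec r^{d}$. On $Z$ we have $|L_{Q}\pm L_{Q'}|\leq2tr$. The gradients of these two functions are orthogonal; one has length at least $1$ and the other has length $\theta$. If $\theta>t$, then $Z$ is therefore covered by $\lec(\theta/t)^{d-1}$ balls of radius $tr/\theta$, so $r^{d}\lec(t/\theta)r^{d}$. Hence $\theta\lec t$ in all cases. Evaluating $L_{Q}-L_{Q'}$ at a point of $Z$ gives the rest of \eqref{e:tilt}.
\end{proof}

\subsection{Harmonic Measure}

The potential theory we use can be found in \cite{AG01}. By \eqref{e:lcr} and Wiener's criterion, every point of $E$ is regular. So Green's function $G(p,\cdot)$, extended by zero outside $\Omega$, is continuous on $\R^{d+1}\setminus\{p\}$, and its distributional Laplacian there is $\omega^{p}$.

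\begin{lemma}\label{l:green}
Let $R\subseteq Q_{0}$ and $B(p,\frac c2\ell(R))\subseteq\Omega\cap B_{R}$. Let $B^{p}$ be the closed ball of radius $\frac c8\ell(R)$ about $p$, and set
\begin{equation}\label{e:umu}
u=\ell(R)^{d}G(p,\cdot),\qquad\mu=\ell(R)^{d}\omega^{p}.
\end{equation}
\begin{enumerate}
\item $\mu(E)\leq\ell(R)^{d}\lec\mu(B_{R})$.
\item If $B$ is centered on $E$ and has radius $r\leq\frac c8\ell(R)$, then
\[
\mu(\tfrac12B)\lec r^{d-1}\sup_{B}u\lec\mu(2B).
\]
\item On $B^{p}$ we have $u\gec\ell(R)$. Outside $B^{p}\cup E$ we have $u\lec\ell(R)$ and
\begin{equation}\label{e:cauchy}
\delta|\grad u|+\delta^{2}|\grad^{2}u|\lec u .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be centered on $E$ with radius $r\leq\ell(R)$. Frostman's lemma \cite[Theorem 8.8]{Mat95} and \eqref{e:lcr} give a measure $\sigma$ on $E\cap\overline{B}$ of mass $\sim r^{d}$ with $\sigma(B(x,s))\leq s^{d}$ for all $x,s$. Its Green potential $U$ in the ball $2B$ is continuous, vanishes on $\partial(2B)$, satisfies $U\lec r$, and satisfies $U\gec r$ on $(2-c)\overline{B}$. When $2B=B_{R}$, the maximum principle in $\Omega\cap B_{R}$ gives $r\lec U(p)\lec r\,\omega^{p}(B_{R})$, which proves (1).

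The first inequality in (2) follows by testing $\Delta u=\mu$ against a bump function. For the second, write $u$ in $2B$ as a harmonic function $f\geq u$ minus the Green potential of $\mu|_{2B}$. Since $u=0$ on $E$, Harnack's inequality and Fubini's theorem give
\[
r^{d}\sup_{B}u\lec\int f\,d\sigma=\int_{2B}U\,d\mu\lec r\mu(2B).
\]

The lower bound in (3) follows by comparison with Green's function of $B(p,\delta(p))$. By (1) and (2), $u\lec\ell(R)$ wherever $\delta<\frac c8\ell(R)$. Harnack's inequality in $B(p,\delta(p))\setminus\{p\}$ carries this bound to $\partial B^{p}$, and the maximum principle carries it outside $B^{p}$. Finally, if $x\notin B^{p}\cup E$, then $u$ is nonnegative and harmonic in a ball about $x$ of radius $\gec\delta(x)$, which gives \eqref{e:cauchy}.
\end{proof}

\section{Proof of Theorem \ref{t:main}, Part I}\label{s:I}

In this section we construct a corona decomposition.

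\begin{lemma}\label{l:I}
For each $R\subseteq Q_{0}$, let $x_{R}$ be any point with $B(x_{R},c\ell(R))\subseteq\Omega\cap B_{R}$. If $A$ and $\tau^{-1}$ are large enough, there is a corona decomposition with these points whose cost is $\lec\beta_{E}(Q_{0})$.
\end{lemma}

Put $\kappa=\min\{c,c_{0}\}/10$ and $\eta=\kappa/100$. We will choose a small $\ve$, then a large $A_{1}\geq2$, then a small $\tau_{1}\leq1/2$. Implied constants do not depend on these three numbers until they are fixed at the end of the section.

\subsection{The stopping time}

Fix $R\subseteq Q_{0}$. Choose the signs in Lemma \ref{l:planes} so that $L_{R}(x_{R})\geq0$ and $\nu_{Q}\cdot\nu_{\hat Q}\geq0$ for all $Q\subsetneq R$. Define $u$ and $\mu$ by \eqref{e:umu} with $p=x_{R}+\frac c2\ell(R)\nu_{R}$. Then $\omega^{p}\sim\omega^{x_{R}}$ by Harnack's inequality, and
\begin{equation}\label{e:pole}
\min\{\delta,L_{R}\}\geq\tfrac{3c}{8}\ell(R)>3\kappa\ell(R)\qquad\mbox{on }B^{p}.
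\end{equation}
For $Q\subseteq R$ let
\[
H_{Q}=MB_{Q}\cap\{L_{Q}>\tfrac12\rho\eta\,\ell(Q)\},\qquad m(Q)=\ell(Q)^{-1}\inf_{H_{Q}}u .
\]
Let $\Stop(R)$ consist of the maximal cubes $Q\subseteq R$ with one of the following properties. We sort them by the first property that holds.
\begin{itemize}
\item $\Bad(R)$: $b(Q)>\ve$.
\item $\HD(R)$: some cube $P$ with $\ell(P)=\ell(Q)$ meets $2MB_{Q}$ and has $\mu(P)>A_{1}\ell(P)^{d}$.
\item $\LD(R)$: $m(Q)<\tau_{1}$.
\end{itemize}
Let $\Tree(R)$ consist of the subcubes of $R$ that are not strict descendants of a stopping cube. This is a tree, and it contains $\Stop(R)$. Let $\Next(R)$ be the set of children of the stopping cubes, and put
\[
\Tree'(R)=\Tree(R)\setminus\Bad(R),\qquad I(R)=\sum_{Q\in\Tree(R)}b(Q)^{2}\ell(Q)^{d}.
\]
If $b(R)>\ve$, then $\Tree(R)=\Bad(R)=\{R\}$. Until Section \ref{s:endI} we assume $b(R)\leq\ve$.

The estimate \eqref{e:tilt} holds for all adjacent $Q,Q'\in\Tree'(R)$. To see this we show $\nu_{Q}\cdot\nu_{Q'}\geq0$, by induction on the sum of the generations. If $Q\neq Q'$ and $\ell(Q')\leq\ell(Q)$, then the parent $P$ of $Q'$ is in $\Tree'(R)$ and is adjacent to both cubes. So \eqref{e:tilt} applies to $(Q,P)$ by induction, and to $(Q',P)$ by the choice of signs. Hence $|\nu_{Q}-\nu_{Q'}|\lec\ve$, and $\nu_{Q}\cdot\nu_{Q'}>0$.

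\begin{lemma}\label{l:density}
For $Q\in\Tree(R)$,
\begin{equation}\label{e:density}
\tau_{1}\ell(Q)^{d}\lec\mu(B_{Q})\leq\mu(2MB_{Q})\lec A_{1}\ell(Q)^{d}.
\end{equation}
Moreover $m(R)\gec1$, and for $Q\in\Tree'(R)$ we have on $H_{Q}\setminus B^{p}$
\begin{equation}\label{e:uH}
\delta\sim\ell(Q),\qquad\tau_{1}\lec u/\ell(Q)\sim m(Q)\lec A_{1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q\in\Tree'(R)$. By Lemma \ref{l:planes}(1), $\delta\sim\ell(Q)$ on the convex set $H_{Q}$. Integrate \eqref{e:cauchy} along segments in $H_{Q}$. If $H_{Q}$ misses $B^{p}$, this shows that all values of $u$ on $H_{Q}$ are comparable. If $H_{Q}$ meets $B^{p}$, as $H_{R}$ does, it shows that $u\gec\ell(R)$ on $H_{Q}$, whereas $u\lec\ell(R)$ outside $B^{p}$. Thus $m(R)\gec1$, and $u\sim m(Q)\ell(Q)$ on $H_{Q}\setminus B^{p}$.

For $Q=R$, \eqref{e:density} follows from Lemma \ref{l:green}(1). For any other $Q\in\Tree(R)$, the parent $\hat Q$ has none of the stopping properties, which gives the upper bound in \eqref{e:density}. The point $z=\zeta_{Q}+\frac\kappa2\ell(Q)\nu_{\hat Q}$ lies in $H_{\hat Q}$, so $u(z)\geq\tau_{1}\ell(Q)$. Lemma \ref{l:green}(2) for the ball $\kappa B_{Q}$ now gives the lower bound. If $Q\in\Tree'(R)$, then also $z\in H_{Q}\setminus B^{p}$, so $m(Q)\gec\tau_{1}$.

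Finally, $u\lec A_{1}\ell(Q)$ on $MB_{Q}\setminus B^{p}$. This follows from \eqref{e:density} and Lemma \ref{l:green}(2) if $M\ell(Q)\leq\frac c8\ell(R)$, and from Lemma \ref{l:green}(3) otherwise.
\end{proof}

\begin{lemma}\label{l:HD}
$\sum_{Q\in\HD(R)}\ell(Q)^{d}\lec A_{1}^{-1}\ell(R)^{d}$.
\end{lemma}

\begin{proof}
Assign to each $Q\in\HD(R)$ a cube $P$ as in the definition. Since $Q$ is maximal, $P$ is maximal among the cubes with $\ell(P)\leq\ell(R)$ and $\mu(P)>A_{1}\ell(P)^{d}$. So distinct cubes $P$ are disjoint. Each is assigned boundedly many times, and $\mu(E)\leq\ell(R)^{d}$.
\end{proof}

\subsection{The low density cubes}

\begin{lemma}\label{l:LD}
We have
\[
\log(1/\tau_{1})\sum_{Q\in\LD(R)}\ell(Q)^{d}\lec\log(A_{1})\,\ell(R)^{d}+\log(A_{1}/\tau_{1})\,I(R).
\]
\end{lemma}

\begin{proof}
Let $\cT$ be the finite set of cubes in $\Tree'(R)$ of generation at most $k$, where $k$ is large. It is enough to bound the sum over $\LD(R)\cap\cT$ independently of $k$.

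\medskip
{\bf Step 1: A smooth signed distance.} The function
\[
h(x)=\min_{Q\in\cT}\big(\ell(Q)+|x-\zeta_{Q}|\big)
\]
is positive and $1$-Lipschitz. Given $x$, take a cube attaining the minimum, and let $Q(x)$ be its largest ancestor in $\cT$ (possibly itself) of size at most $h(x)$. If $h(x)<\ell(R)/\rho$, then
\begin{equation}\label{e:Qx}
\rho h(x)<\ell(Q(x))\leq h(x),\qquad|x-\zeta_{Q(x)}|\leq2h(x).
\end{equation}
Take a smooth Whitney partition of unity $\{\varphi_{i}\}$ on $\R^{d+1}$, subordinate to balls $B(y_{i},h(y_{i})/10)$ of bounded overlap, with $|\grad^{j}\varphi_{i}|\lec h(y_{i})^{-j}$ for $j\leq2$. Set
\[
D=\sum_{i}\varphi_{i}L_{Q(y_{i})}.
\]
We estimate $D$ only on the set $\{h\leq200\ell(R)\}\subseteq MB_{R}$. There we put
\[
\tilde b(x)=\max\{b(Q):Q\in\cT,\ x\in MB_{Q},\ \ell(Q)\leq2h(x)\}\leq\ve .
\]
Bounding the maximum by a sum, we get
\begin{equation}\label{e:intb}
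\int_{\{h\leq200\ell(R)\}}\frac{\tilde b^{2}}{h}\lec I(R).
\end{equation}
If $x$ is in the support of $\varphi_{i}$, then by \eqref{e:Qx} the cubes $Q(x)$ and $Q(y_{i})$ are adjacent, and both occur in the definition of $\tilde b(x)$. Since $D-L_{Q}=\sum_{i}\varphi_{i}(L_{Q(y_{i})}-L_{Q})$, it follows from \eqref{e:tilt} that at the point $x$, with $Q=Q(x)$,
\begin{equation}\label{e:D}
h^{-1}|D-L_{Q}|+|\grad D-\nu_{Q}|+h|\grad^{2}D|\lec\tilde b .
\end{equation}
In particular $|D|\leq3h$. Also, for any $Q\in\cT$,
\begin{equation}\label{e:DL}
|D(x)-L_{Q}(x)|\lec\ve\ell(Q)\qquad\mbox{if }x\in MB_{Q}\mbox{ and }h(x)\gec\ell(Q).
\end{equation}
Indeed, $Q$ and $Q(x)$ then have comparable sizes, so the ancestors of the smaller one link them by a chain of adjacent cubes of bounded length.

Consider the compact set
\[
S=\{\eta h\leq D\leq2\kappa\ell(R)\}\subseteq\{h\leq200\ell(R)\}.
\]
It misses $B^{p}$, by \eqref{e:pole} and \eqref{e:DL} with $Q=R$ (note that $h\geq\delta$). By \eqref{e:D}, each $x\in S$ lies in $H_{Q(x)}$. So \eqref{e:uH} gives
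\begin{equation}\label{e:onS}
D\sim h\sim\delta\quad\mbox{and}\quad\tau_{1}\lec u/D\lec A_{1}\qquad\mbox{on }S.
\end{equation}

\medskip
{\bf Step 2: A vector field.} The divergence of $\grad D$ is only of first order in $\tilde b$, so we correct it. Let
\[
q=|\grad D|^{2}-1,\qquad F=(\Delta D)\grad D-(\grad^{2}D)\grad D,
\]
and
\[
V=\grad D-DF-\tfrac12q\grad D .
\]
We have $\dv F=(\Delta D)^{2}-|\grad^{2}D|^{2}$ (Bochner's formula) and $F\cdot\grad D=(1+q)\Delta D-\frac12\grad q\cdot\grad D$. Hence the first order terms cancel:
\begin{equation}\label{e:divV}
\dv V=D\big(|\grad^{2}D|^{2}-(\Delta D)^{2}\big)-\tfrac32\,q\,\Delta D .
\end{equation}
By \eqref{e:D}, it follows that
\begin{equation}\label{e:V}
|V-\grad D|\lec\tilde b,\qquad|\dv V|\lec\tilde b^{2}/h .
\end{equation}

Near $S$, define
\[
Y=D\frac{\grad u}{u},\qquad w=\log\frac{C_{2}A_{1}D}{u},\qquad X=wV-Y .
\]
By \eqref{e:cauchy} and \eqref{e:onS}, $|Y|\leq C_{1}$ on $S$ for some $C_{1}\lec1$. If the constant $C_{2}\lec1$ is large enough, then $4C_{1}\leq w\lec\log(A_{1}/\tau_{1})$ on $S$. Now $Y=\grad D-D\grad w$, and $\dv Y=Y\cdot\grad w$ because $u$ is harmonic. Completing the square and using \eqref{e:V}, we get on $S$
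\begin{equation}\label{e:divX}
\begin{aligned}
\dv X&=D|\grad w|^{2}+(V-\grad D)\cdot\grad w+w\dv V\\
&\geq-\frac{|V-\grad D|^{2}}{4D}-w|\dv V|\ \geq\ -C\log(A_{1}/\tau_{1})\frac{\tilde b^{2}}{h}.
\end{aligned}
\end{equation}

\medskip
{\bf Step 3: Integration by parts.} Let
\[
\psi_{1}=\chi\Big(\frac{D}{\eta h}\Big),\qquad\psi_{2}=1-\chi\Big(\frac{D}{\kappa\ell(R)}\Big).
\]
The product $\psi_{1}\psi_{2}$ is Lipschitz and supported in $S$, so
\begin{equation}\label{e:ibp}
\int_{S}\psi_{2}\,X\cdot\grad\psi_{1}=-\int_{S}\psi_{1}\,X\cdot\grad\psi_{2}-\int_{S}\psi_{1}\psi_{2}\dv X .
\end{equation}
At points of $S$ where $\grad\psi_{2}\neq0$ we have $D\geq\kappa\ell(R)$. They lie in $H_{R}$ by \eqref{e:DL}, so $u\gec\ell(R)$ and $|X|\lec\log A_{1}$ there. Thus the first term on the right is $\lec\log(A_{1})\ell(R)^{d}$. The second is bounded above by means of \eqref{e:divX} and \eqref{e:intb}.

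At almost every point of $S$ where $\grad\psi_{1}\neq0$, we have $D/h\leq2\eta$ and
\[
\eta h\grad\psi_{1}=\grad D-(D/h)\grad h .
\]
This vector and $V$ are both within $1/10$ of the unit vector $\nu_{Q(x)}$. Hence $X\cdot\grad\psi_{1}\geq(\frac w2-C_{1})|\grad\psi_{1}|\geq\frac w4|\grad\psi_{1}|$, and \eqref{e:ibp} yields
\begin{equation}\label{e:entropy}
\int_{S}\psi_{2}\,w\,|\grad\psi_{1}|\lec\log(A_{1})\,\ell(R)^{d}+\log(A_{1}/\tau_{1})\,I(R).
\end{equation}

It remains to show that for $Q\in\LD(R)\cap\cT$, each of the disjoint balls $B=\frac\kappa2B_{Q}=50\eta B_{Q}$ contributes $\gec\log(1/\tau_{1})\ell(Q)^{d}$ to the left side. Every cube of $\cT$ either contains $Q$ or has its center outside $c_{0}B_{Q}$. So $\frac{c_{0}}2\ell(Q)\leq h\leq2\ell(Q)$ on $B$. By \eqref{e:DL} and Lemma \ref{l:planes}(1), for small $\ve$ both $D(x)$ and $L_{Q}(x)$ are within $\frac14\rho\eta\ell(Q)$ of $\nu_{Q}\cdot(x-\zeta_{Q})$ for $x\in B$. Since $c_{0}/2>\rho$, this has three consequences.
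\begin{itemize}
\item $\psi_{2}=1$ on $B$, and $\grad\psi_{1}=0$ on $B\setminus S$.
\item $B\cap S\subseteq H_{Q}$. So $u\lec\tau_{1}\ell(Q)\lec\tau_{1}D$ on $B\cap S$ by \eqref{e:uH}, and $w\geq\log(1/\tau_{1})$ there if $C_{2}$ is large enough.
\item If $y\in\eta B_{Q}$ and $y-\zeta_{Q}\perp\nu_{Q}$, then $\psi_{1}(y)=0$ and $\psi_{1}(y+5\eta\ell(Q)\nu_{Q})=1$. So $\int_{B}|\grad\psi_{1}|\gec\ell(Q)^{d}$ by Fubini's theorem.
\end{itemize}
Together they give the required contribution.
\end{proof}

\subsection{Proof of Lemma \ref{l:I}}\label{s:endI}

Clearly $\sum_{Q\in\Bad(R)}\ell(Q)^{d}\leq\ve^{-2}I(R)$, and a cube has boundedly many children. By Lemmas \ref{l:HD} and \ref{l:LD}, we can therefore fix $A_{1}$ and then $\tau_{1}$ so that
\begin{equation}\label{e:next}
\sum_{Q\in\Next(R)}\ell(Q)^{d}\leq\tfrac12\ell(R)^{d}+CI(R)\qquad\mbox{for all }R\subseteq Q_{0}.
\end{equation}
Let $\Top_{0}=\{Q_{0}\}$, $\Top_{j+1}=\bigcup_{R\in\Top_{j}}\Next(R)$ and $\Top=\bigcup_{j}\Top_{j}$. The trees $\Tree(R)$, $R\in\Top$, partition the subcubes of $Q_{0}$. They satisfy \eqref{e:corona} whenever $A\geq CA_{1}$ and $\tau\leq\tau_{1}/C$. This is trivial if $b(R)>\ve$, and otherwise it follows from \eqref{e:density}, Lemma \ref{l:green}(1) and $\omega^{p}\sim\omega^{x_{R}}$. Iterating \eqref{e:next} and using \eqref{e:bsum}, we obtain
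\[
\sum_{R\in\Top}\ell(R)^{d}\leq2\ell(Q_{0})^{d}+2C\sum_{R\in\Top}I(R)\lec\beta_{E}(Q_{0}).
\]
This proves Lemma \ref{l:I}.

\section{Proof of Theorem \ref{t:main}, Part II}\label{s:II}

We turn to the opposite inequality. Implied constants may now depend on $A$ and $\tau$.

\begin{lemma}\label{l:II}
Let $\lambda\geq1$ and $A>1>\tau>0$. If a corona decomposition in $Q_{0}$ has cost $\Sigma$, then $\beta_{E}(Q_{0})\lec\Sigma$.
\end{lemma}

Fix such a decomposition with $\Sigma<\infty$. When working in $\Tree(R)$, we define $u$ and $\mu$ by \eqref{e:umu} with $p=x_{R}$. By Lemma \ref{l:green}(1), condition \eqref{e:corona} gives
\begin{equation}\label{e:mu}
\mu(\lambda B_{Q})\sim\ell(Q)^{d}\qquad\mbox{for }Q\in\Tree(R).
\end{equation}

\subsection{Inner cubes}

Say that $P$ is {\it $K$-close} to $Q$ if $K^{-1}\leq\ell(P)/\ell(Q)\leq K$ and $|\zeta_{P}-\zeta_{Q}|\leq K\ell(Q)$. A cube $Q\in\Tree(R)$ is {\it $K$-inner} if every cube $K$-close to it is in $\Tree(R)$.

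\begin{lemma}\label{l:inner}
The sum of $\ell(Q)^{d}$ over the cubes $Q\subseteq Q_{0}$ that are not $K$-inner is $\lec_{K}\Sigma$.
\end{lemma}

\begin{proof}
Let $\cB(R)=\{P\in\Tree(R):E\cap4B_{P}\not\subseteq R\}$ and $\cB=\bigcup_{R\in\Top}\cB(R)$. We first show that $\sum_{P\in\cB}\ell(P)^{d}\lec\Sigma$. Each $P\in\cB(R)$ has a descendant $P^{*}\ni\zeta_{P}$, a fixed number of generations down, with $\lambda B_{P^{*}}\subseteq\frac{c_{0}}2B_{P}$. If $P^{*}\notin\Tree(R)$, then $P$ contains a top cube of comparable size, and such $P$ contribute $\lec\Sigma$ in all. Otherwise $\ell(P)^{d}\lec\mu(\frac{c_{0}}2B_{P})$ by \eqref{e:mu}. On $\frac{c_{0}}2B_{P}$ the distance to $E\setminus R$ is comparable to $\ell(P)$, so these balls have bounded overlap as $P$ runs over $\cB(R)$. Hence these $P$ contribute $\lec\mu(E)\leq\ell(R)^{d}$ for each $R$.

It now suffices to show that if $Q\in\Tree(R)$ is not $K$-inner, then some cube of $\Top\cup\cB$ is $C(K)$-close to $Q$. Let $Q'\notin\Tree(R)$ be $K$-close to $Q$. Let $P,P'$ be the ancestors of $Q,Q'$ with size in $[K\ell(Q),K\ell(Q)/\rho)$, so that $|\zeta_{P}-\zeta_{P'}|\leq3\ell(P)$. We are done if the chain of cubes from $Q$ to $P$, or the one from $Q'$ to $P'$, contains a top cube. If not, then $P\in\Tree(R)$ and $P'\notin\Tree(R)$. If $P'$ is disjoint from $R$, then $P\in\cB(R)$. Otherwise $P'\in\Tree(R')$ for a top cube $R'\subsetneq R$. This cube is disjoint from $P$, so $P'\in\cB(R')$.
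\end{proof}

\begin{lemma}\label{l:linear}
There is $K_{0}\geq(3/\rho)^{2}$ with the following property. Let $K\geq K_{0}$, let $Q\in\Tree(R)$ be $K$-inner, and suppose $\xi\in E\cap K^{1/2}B_{Q}$ and $K^{-1/2}\leq r/\ell(Q)\leq K^{1/2}$. Then $r\leq\frac c8\ell(R)$ and
\[
\sup_{B(\xi,r)}u\sim r,
\]
with constants independent of $K$.
\end{lemma}

\begin{proof}
The ancestors of $Q$ of size at most $K\ell(Q)$ are in $\Tree(R)$, so $\ell(R)\geq\rho K\ell(Q)$. This gives the bound on $r$. Take the first generation of size at most $r/(2\lambda+2)$. Boundedly many of its cubes $P$ meet $B(\xi,2r)$, and for large $K_{0}$ they are all $K$-close to $Q$. The one containing $\xi$ has $\lambda B_{P}\subseteq B(\xi,r/2)$. So \eqref{e:mu} gives $\mu(B(\xi,2r))\lec r^{d}\lec\mu(B(\xi,r/2))$, and we apply Lemma \ref{l:green}(2).
\end{proof}

\subsection{Two integrations by parts}

Fix $R\in\Top$. Define the Whitney regions
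\[
W_{Q}(s)=\{x\in sB_{Q}:\delta(x)>\ell(Q)/s\}.
\]
Choose $0\leq\phi_{Q}\leq1$, equal to $1$ on $W_{Q}(1/\rho)$ and supported in $W_{Q}(2/\rho)$, with $|\grad\phi_{Q}|\lec1/\ell(Q)$. Let $\psi$ be the supremum of $\phi_{Q}$ over the $K_{0}$-inner cubes of $\Tree(R)$, or zero if there are none. By Lemma \ref{l:linear} and \eqref{e:cauchy}, $\psi$ vanishes on $B^{p}$, and
\begin{equation}\label{e:lip}
u/\delta+|\grad u|+\delta|\grad^{2}u|\lec1\qquad\mbox{where }\psi>0 .
\end{equation}
For each $s$ there is $K(s)$ such that
\begin{equation}\label{e:psi1}
\psi=1\mbox{ on }W_{Q}(s)\quad\mbox{if }Q\in\Tree(R)\mbox{ is $K(s)$-inner}.
\end{equation}
Indeed, given $x\in W_{Q}(s)$, let $P$ contain a point of $E$ nearest to $x$ and satisfy $\rho\ell(P)<\delta(x)\leq\ell(P)$. Then $x\in W_{P}(1/\rho)$. If $K(s)$ is large, then every cube $K_{0}$-close to $P$ is $K(s)$-close to $Q$, so $P$ is a $K_{0}$-inner cube of $\Tree(R)$.

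Let $T=\grad u\otimes\grad u-\frac12|\grad u|^{2}\,{\rm Id}$ be the Rellich tensor. Its divergence $(\Delta u)\grad u$ vanishes where $u$ is harmonic. By \eqref{e:lip}, $\psi T$ (taken to be zero where $\psi=0$) is bounded on $\R^{d+1}$. Using the heat semigroup, define for $t>0$
\[
v_{t}=\dv e^{t\Delta}(\psi T),\qquad g_{t}=e^{(1-\rho^{2})t\Delta}|v_{\rho^{2}t}|-|v_{t}| .
\]
Since $v_{t}=e^{(1-\rho^{2})t\Delta}v_{\rho^{2}t}$, the triangle inequality gives $g_{t}\geq0$. For $K\geq K_{0}$ and $Q\in\Tree(R)$, put
\[
\gamma(Q)^{2}=\frac{1}{\ell(Q)^{d}}\int_{W_{Q}(K)}\psi\,u|\grad^{2}u|^{2},\qquad\alpha(Q)=\frac{1}{\ell(Q)^{d}}\int_{B_{Q}}g_{\ell(Q)^{2}}.
\]

\begin{lemma}\label{l:sums}
$\sum_{Q\subseteq Q_{0}}\big(\gamma(Q)^{2}+\alpha(Q)\big)\ell(Q)^{d}\lec_{K}\Sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma_{R}$ be $\ell(R)^{d}$ plus the sum of $\ell(Q)^{d}$ over those $Q\in\Tree(R)$ that are not $K(2/\rho)$-inner. By Lemma \ref{l:inner}, $\sum_{R\in\Top}\Sigma_{R}\lec\Sigma$. By \eqref{e:psi1}, $\grad\psi=0$ almost everywhere in $E^{c}$ outside the regions $W_{Q}(2/\rho)$ of those cubes. Since $|\grad\psi|\lec1/\delta$, we get $\int_{E^{c}}|\grad\psi|\lec\Sigma_{R}$.

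The functions $\psi^{r}=\psi\,\chi(\delta/r)$ are Lipschitz, have compact support away from $E\cup\{p\}$, and increase to $\psi$ as $r\downarrow0$. By \eqref{e:mu} and bounded overlap, each generation of $\Tree(R)$ has $\sum\ell(Q)^{d}\lec\ell(R)^{d}$. So $\{\psi>0,\ r\leq\delta\leq2r\}$ has volume $\lec r\ell(R)^{d}$, and
\begin{equation}\label{e:perimeter}
\int|\grad\psi^{r}|\lec\Sigma_{R}\qquad\mbox{for all }r>0 .
\end{equation}

The field $J=|\grad u|^{2}\grad u-u\grad|\grad u|^{2}$ has divergence $-2u|\grad^{2}u|^{2}$ where $u$ is harmonic, and $|J|\lec1$ where $\psi>0$. Therefore
\[
2\int\psi\,u|\grad^{2}u|^{2}=\lim_{r\to0}\int J\cdot\grad\psi^{r}\lec\Sigma_{R}.
\]
The regions $W_{Q}(K)$ have overlap $\lec_{K}1$, so this bounds the sum of $\gamma(Q)^{2}\ell(Q)^{d}$ over $\Tree(R)$.

Next, $\dv(\psi^{r}T)=T\grad\psi^{r}$, so $v_{t}$ is the pointwise limit of $e^{t\Delta}(T\grad\psi^{r})$ as $r\to0$. By \eqref{e:perimeter} and Fatou's lemma, $\|v_{t}\|_{L^{1}}\lec\Sigma_{R}$ for all $t$. With $t_{k}=(5\rho^{k})^{2}$, we conclude that
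\[
\sum_{Q\in\Tree(R)}\alpha(Q)\ell(Q)^{d}\lec\sum_{k}\int g_{t_{k}}=\sum_{k}\big(\|v_{t_{k+1}}\|_{L^{1}}-\|v_{t_{k}}\|_{L^{1}}\big)\lec\Sigma_{R}.\qedhere
\]
\end{proof}

\subsection{Good cubes are flat}

Call $Q\subseteq Q_{0}$ {\it good} if it is $K$-inner and $\gamma(Q)+\alpha(Q)<1/K$.

\begin{lemma}\label{l:flat}
If $K$ is large enough, depending only on $d,c,c_{1},\lambda,A,\tau$, then for every good cube $Q$ there is a unit vector $n_{Q}$ such that
\begin{equation}\label{e:flat}
|n_{Q}\cdot(x-\zeta_{Q})|\leq\tfrac{\rho}{100}\ell(Q)\qquad\mbox{for }x\in E\cap10B_{Q},
\end{equation}
and $|\grad u(z_{Q})|\geq1/K$ at the point $z_{Q}=\zeta_{Q}+\ell(Q)n_{Q}$.
\end{lemma}

\begin{proof}
Suppose not. Then there are counterexamples with $K=K_{j}\to\infty$, in domains and decompositions that share the same constants. Replace $u(x)$ by $u(\zeta_{Q}+\ell(Q)x)/\ell(Q)$, so that $B_{Q}$ becomes the unit ball. This does not change $\gamma(Q)$ or $\alpha(Q)$. Denote the rescaled objects by $E_{j},u_{j},\psi_{j},T_{j}$.

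Along a subsequence, $\dist(\cdot,E_{j})\to\dist(\cdot,E_{\infty})$ locally uniformly, where $E_{\infty}$ is a closed set containing $0$. By Lemma \ref{l:linear}, the poles tend to infinity, and on any compact set $0\leq u_{j}\lec\dist(\cdot,E_{j})+K_{j}^{-1/2}$ for large $j$. So along a further subsequence, $u_{j}$ converges locally uniformly in $\R^{d+1}$, and smoothly off $E_{\infty}$, to a continuous function $u_{\infty}\geq0$ that vanishes on $E_{\infty}$. The lower bound in Lemma \ref{l:linear} gives
\begin{equation}\label{e:nondeg}
E_{\infty}\subseteq\partial\{u_{\infty}>0\}.
\end{equation}

By \eqref{e:psi1}, on any compact set that misses $E_{\infty}$ we have $\psi_{j}=1$ for large $j$. Since $\gamma\to0$, it follows that $u_{\infty}$ equals an affine function $L$ on each component $O$ of $\{u_{\infty}>0\}$. As $L$ vanishes on $\partial O\neq\emptyset$, the set $O$ is the whole half-space $\{L>0\}$. Disjoint half-spaces have opposite normals, so there are at most two components. One of them has $0$ on its boundary, by \eqref{e:nondeg}. Thus, for a unit vector $n$ and with $y=n\cdot x$,
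\[
u_{\infty}(x)=a_{1}y_{+}+a_{2}(-s-y)_{+},\qquad a_{1}>0,\quad a_{2}\geq0,\quad s\geq0 .
\]

We claim that $a_{2}s=0$. By \eqref{e:nondeg}, $E_{\infty}$ has Lebesgue measure zero. So $\psi_{j}T_{j}$ converges boundedly and almost everywhere to
\[
\big(a_{1}^{2}\mathbf{1}_{\{y>0\}}+a_{2}^{2}\mathbf{1}_{\{y<-s\}}\big)\big(n\otimes n-\tfrac12{\rm Id}\big).
\]
Hence for each $t$ the functions $v_{t}$ and $g_{t}$ converge boundedly and pointwise to the ones built from this tensor, which we call $v_{t}^{\infty}$ and $g_{t}^{\infty}$. Explicitly,
\[
v_{t}^{\infty}(x)=\frac{1}{2\sqrt{4\pi t}}\Big(a_{1}^{2}e^{-y^{2}/4t}-a_{2}^{2}e^{-(y+s)^{2}/4t}\Big)\,n .
\]
If $a_{2}s>0$, then the bracket is positive for large $y$ and negative for large $-y$. The heat kernel is strictly positive, so $g_{1}^{\infty}>0$ everywhere. This contradicts $\alpha\to0$ and proves the claim.

By \eqref{e:nondeg}, we now have $E_{\infty}\subseteq\{y=0\}$. Also $|\grad u_{j}(n)|\to a_{1}>0$. So the conclusion holds with $n_{Q}=n$ for large $j$, a contradiction.
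\end{proof}

\subsection{Proof of Lemma \ref{l:II}}

Fix $K\geq\max\{K_{0},K(40/\rho)\}$ as in Lemma \ref{l:flat}; constants may now depend on it. Put $\Gamma(Q)=\gamma(Q)$ if $Q$ is good, and $\Gamma(Q)=1$ for all other $Q\subseteq Q_{0}$. By Lemmas \ref{l:inner} and \ref{l:sums} and Chebyshev's inequality,
\begin{equation}\label{e:Gamma}
\sum_{Q\subseteq Q_{0}}\Gamma(Q)^{2}\ell(Q)^{d}\lec\Sigma .
\end{equation}
Write $P\prec Q$ if $P\subseteq Q_{0}$, $\ell(P)\leq\ell(Q)$ and $P\cap3B_{Q}\neq\emptyset$.

\begin{lemma}\label{l:beta}
For every $Q\subseteq Q_{0}$,
\[
\beta(3B_{Q})^{2}\ell(Q)^{d}\lec\sum_{P\prec Q}\frac{\ell(P)}{\ell(Q)}\,\Gamma(P)^{2}\ell(P)^{d}.
\]
\end{lemma}

\begin{proof}
If $Q$ is not good, the term $P=Q$ suffices. So let $Q\in\Tree(R)$ be good, and let $\Pi$ be the zero set of the first order Taylor polynomial of $u$ at $z_{Q}$. Fix $x\in E\cap3B_{Q}$ and define
\[
\Psi(z)=|\grad u(z)|^{2}\big(u(z)+\grad u(z)\cdot(x-z)\big).
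\]
Then $|\Psi(z_{Q})|=|\grad u(z_{Q})|^{3}\dist(x,\Pi)\gec\dist(x,\Pi)$. We will follow $\Psi$ along a path from $z_{Q}$ towards $x$.

For a good cube $P\in\Tree(R)$ with $x\in3B_{P}$, consider the two convex sets
\[
U_{P}^{\pm}=\{z\in5B_{P}:\pm n_{P}\cdot(z-\zeta_{P})>\tfrac{\rho}{10}\ell(P)\}.
\]
Let $z\in U_{P}^{\pm}$. By \eqref{e:flat}, $\delta(z)\geq\frac{9\rho}{100}\ell(P)$. So the ball $B(z,\frac{\rho}{40}\ell(P))$ lies in $W_{P}(40/\rho)$, where $\psi=1$. On this ball we use Harnack's inequality for $u$ and the mean value inequality for $|\grad^{2}u|^{2}$, and obtain $u(z)|\grad^{2}u(z)|^{2}\lec\gamma(P)^{2}/\ell(P)$. Also $|\grad u(z)|^{2}\lec u(z)/\ell(P)\lec1$, by \eqref{e:cauchy} and \eqref{e:lip}. The second factor of $\Psi$ has gradient $\grad^{2}u(z)(x-z)$. Therefore
\begin{equation}\label{e:Psi}
|\Psi|\lec\ell(P),\qquad|\grad\Psi|\lec\ell(P)|\grad u||\grad^{2}u|\lec\gamma(P)\qquad\mbox{on }U_{P}^{\pm}.
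\end{equation}

Let $\ell_{j}=\rho^{j}\ell(Q)$. Put $P_{0}=Q$, and for $j\geq1$ let $P_{j}$ be the cube of size $\ell_{j}$ containing $x$. Let $N\leq\infty$ be the first index for which $P_{N}$ is not good. Each $P_{j+1}$ is $K$-close to $P_{j}$, so $P_{j}\in\Tree(R)$ for all finite $j\leq N$.

Starting with $z_{0}=z_{Q}\in U_{Q}^{+}$, we choose points $z_{j}\in U_{P_{j}}^{+}\cup U_{P_{j}}^{-}$ for $j<N$. Suppose $z_{j}\in U_{P_{j}}^{\pm}$ and $j+1<N$. By \eqref{e:flat}, the ball $B(x\pm\ell_{j+1}n_{P_{j}},\ell_{j+1}/2)$, with the same sign, lies in $U_{P_{j}}^{\pm}\cap5B_{P_{j+1}}$. It is too wide to fit between $U_{P_{j+1}}^{+}$ and $U_{P_{j+1}}^{-}$, so it contains a point $z_{j+1}$ of one of them. The segment $[z_{j},z_{j+1}]$ lies in $U_{P_{j}}^{\pm}$, and \eqref{e:Psi} gives
\[
|\Psi(z_{j})-\Psi(z_{j+1})|\lec\Gamma(P_{j})\ell_{j}.
\]
If $N=\infty$, then $\Psi(z_{j})\to0$. Otherwise $|\Psi(z_{N-1})|\lec\ell_{N}=\Gamma(P_{N})\ell_{N}$. In both cases,
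\[
\frac{\dist(x,\Pi)}{\ell(Q)}\lec\sum_{j\leq N}\rho^{j}\,\Gamma(P_{j})\lec\sup_{j\leq N}\rho^{j/2}\,\Gamma(P_{j}).
\]
Consequently $\{x\in E\cap3B_{Q}:\dist(x,\Pi)>3t\ell(Q)\}$ is covered by the balls $3B_{P}$ with $P\prec Q$ and $t^{2}\leq C\,\Gamma(P)^{2}\ell(P)/\ell(Q)$. Its content is at most the sum of $(6\ell(P))^{d}$ over these $P$. Integrating against $t\,dt$ proves the lemma.
\end{proof}

For a given $P$, each generation contains boundedly many cubes $Q$ with $P\prec Q$, so $\sum_{Q:P\prec Q}\ell(P)/\ell(Q)\lec1$. We sum Lemma \ref{l:beta} over $Q$, and use \eqref{e:Gamma} and $Q_{0}\in\Top$. This gives $\beta_{E}(Q_{0})\lec\Sigma$, which is Lemma \ref{l:II}.

\subsection{Conclusion of the proof of Theorem \ref{t:main}}

For large $A$ and $\tau^{-1}$, Lemma \ref{l:I} gives $\CDHM(Q_{0},\lambda,A,\tau)\lec\beta_{E}(Q_{0})$. The reverse inequality follows from Lemma \ref{l:II} on taking the infimum over all corona decompositions.\qed

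\end{document}
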